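\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\acc}{\mathbf{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon_0}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dv}{div}

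\begin{document}
\title{Well-posedness of the Elastic Fluid Membrane\\ in Lagrangian Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incompressible viscous membrane with bending elasticity is governed by the Navier-Stokes equations on an unknown moving surface. We give a short proof of the theorem of Wang-Zhang-Zhang on the local existence and uniqueness of its motion. The proof stays in Lagrangian coordinates and treats all closed surfaces at once. The main observation is that in these coordinates the viscous force is, up to lower-order terms, a time derivative. An invertible change of unknowns then reduces the model to a heat equation, a Schr\"odinger equation and an ordinary differential equation.
\end{abstract}

\section{Introduction}

A lipid bilayer resists bending like a thin shell, while its molecules flow along it like a viscous liquid that preserves area. Hu-Zhang-E \cite{HZE} derived equations of motion that combine this flow with the bending energy of Helfrich \cite{Hel}. We consider their reduced model, without ambient fluid or spontaneous curvature.

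Let the particles be labelled by a smooth closed surface $M$, and let the immersion $\RR(t):M\to\mathbb R^3$ give their positions. We write $g_{ij}=\p_i\RR\cdot\p_j\RR$ for the metric, $\na$ and $\Delta$ for its connection and Laplacian, $\nn$ for the unit normal, and $b_{ij}=\nn\cdot\p_i\p_j\RR$ for the second fundamental form. The mean curvature is $H=\frac12g^{ij}b_{ij}$, and $K$ is the Gaussian curvature. The model reads
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\p_t\RR=\vv,\\
&\p_t\vv=\na_j\big((-\Pi g^{ij}+2\ep S^{ij})\p_i\RR\big)-\tfrac12\big(\Delta H+2H(H^2-K)\big)\nn,\\
&\na_\Gamma\cdot\vv:=g^{ij}\p_i\vv\cdot\p_j\RR=0.
\end{aligned}\right.
\end{equation}
Here $\Pi$ is the surface pressure, $\ep>0$ is the viscosity, and $S_{ij}=\frac12(\p_i\vv\cdot\p_j\RR+\p_j\vv\cdot\p_i\RR)$ is the rate of strain. We call $(\RR,\vv)$ a solution if \eqref{model} holds for some $\Pi\in L^1(0,T;H^1)$.

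Cylindrical membranes were treated by Hu-Song-Zhang \cite{HSZ}. The local well-posedness of \eqref{model} is due to Wang-Zhang-Zhang \cite{WZZ}, who use moving isothermal coordinates. They give the details for a surface parameterized by a torus and outline the general case. Recently Abels-Liu-Poiatti \cite{ALP} treated $H^5$ surfaces of any genus with $H^3$ velocity, allowing also a spontaneous curvature. They write the surface as a normal graph, and their linearized problem couples a Stokes system, a hyperbolic system and an elliptic equation, in spaces involving two time derivatives.

We prove the following result. The main theorem of \cite{WZZ} is the case $s=2k$, $k\ge3$.

\begin{Theorem}\label{main}
Let $s\ge4$ be an integer. Let $\RR_0\in H^{s+1}(M;\mathbb R^3)$ be an immersion, and let $\vv_0\in H^{s-1}(M;\mathbb R^3)$ satisfy $\na_\Gamma\cdot\vv_0=0$. Then, for some $T>0$, the system \eqref{model} has exactly one solution with these initial data such that
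\[
\vv\in C([0,T];H^{s-1}),\qquad \RR\in C([0,T];H^{s+1}).
\]
Moreover, $\Pi\in C([0,T];H^{s-1})$, and the tangential part of $\vv$ lies in $L^2(0,T;H^s)$.
\end{Theorem}

\begin{Remark}
The $H^{s+1}$ regularity is obtained for the Lagrangian map itself. For $s\ge6$, uniqueness also covers solutions described in any other parameterization $\mathbf X\in C_tH^{s+1}\cap C^1_tH^{s-1}$, isothermal for instance, with fluid velocity $\mathbf u\in C_tH^{s-1}$. Indeed, the vector field $(d\mathbf X)^{-1}(\mathbf u-\p_t\mathbf X)\in C_tH^{s-1}$ generates a $C^1$ curve $\eta$ of $H^{s-1}$ diffeomorphisms \cite{EM}. The case $s=4$ of the theorem then applies to $(\mathbf X\circ\eta,\mathbf u\circ\eta)$.
\end{Remark}

The difficulty is that $\p_t\RR=\vv$ seems to leave $\RR$ two derivatives short of what the estimates require. The mean curvature restores them only in the normal direction, and this is why \cite{WZZ} abandons Lagrangian coordinates. We show that the viscosity restores them in the tangential directions. Let $D$ be a fixed connection and put $W_k=g^{ij}D_ig_{jk}$. Since $2S=\p_tg$, the tangential part of the momentum equation says that
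\[
\p_t(\vv\cdot d\RR-\ep W)=\text{an exact form}+\text{lower-order terms}.
\]
Hence the divergence-free part of $W$ is as regular as $\vv$. Together with the area element and the mean curvature, it forms an elliptic second-order expression in $\RR$. We use this expression as a coordinate on the space of immersions. The surface is then recovered by the inverse function theorem, so every geometric identity holds automatically at every step of the iteration. The only consistency question left is incompressibility, and it is settled by one $L^2$ estimate. The linearized problem consists of three uncoupled equations.

Several ingredients are borrowed. The parabolic-hyperbolic-elliptic structure of \eqref{model}, and the use of energies built from powers of $\Delta$, come from \cite{WZZ}. Shatah-Zeng \cite{SZ} used a modified mean curvature as a coordinate on the space of surfaces; see also \cite{LX} and the shifted curvature equation in \cite{ALP}. Trading the viscous term for an ordinary differential equation follows Pego's transformation in viscoelasticity \cite{Pego}, and $W$ is a variant of DeTurck's field \cite{DeT}. The iteration, which is bounded in a high norm and contracts in a low norm, is that of Kato and Majda \cite{Kato,Majda}.

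Section 2 contains the geometric identities, and Section 3 introduces the new unknowns. We solve the linearized system in Section 4 and prove Theorem \ref{main} in Section 5. The appendix records the standard Sobolev and elliptic estimates. No result of \cite{WZZ} or \cite{ALP} is used.

\section{Geometric identities on the moving surface}

We may assume that $M$ is connected and oriented. Indeed, \eqref{model} is unchanged by $\nn\to-\nn$, so a solution on the orientation cover descends to $M$ by uniqueness. Fix a smooth metric on $M$, with connection $D$ and area element $d\hat\mu$, and use it to define the norm $\|\cdot\|_k$ of $H^k$. The area element of $g$ is $d\mu=\rho\,d\hat\mu$. Divergences, contractions and raised indices refer to $g$, and $(\dv S)_j=\na^iS_{ij}$. The symbol $*$ denotes a bilinear contraction whose coefficients are smooth functions of $g$. We set
\[
m=s-1\ge3,\qquad X^k=H^{k+2}\times H^k,\qquad x=(\RR,\vv),\qquad x_0=(\RR_0,\vv_0)\in X^m.
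\]

For an immersion $\RR$ and any field $\vv$, incompressible or not, define
\begin{gather*}
\al=\vv\cdot d\RR,\qquad u^i=g^{ij}\al_j,\qquad w=\vv\cdot\nn,\qquad \sigma=\na_\Gamma\cdot\vv,\qquad W_k=g^{ij}D_ig_{jk},\\
\theta=\nn\cdot d\vv,\qquad \tau_j=2H\theta_j-b^i_j\theta_i,\qquad \Omega_{ij}=\p_i\vv\cdot\p_j\RR-\p_j\vv\cdot\p_i\RR .
\end{gather*}
The Gauss-Weingarten equations $\na_i\p_j\RR=b_{ij}\nn$ and $\p_i\nn=-b_i^j\p_j\RR$ give
\begin{equation}\label{split}
S_{ij}=\tfrac12(\na_i\al_j+\na_j\al_i)-wb_{ij},\qquad \sigma=\dv\al-2Hw,\qquad \theta_i=\p_iw+b_{ij}u^j .
\end{equation}
The identities in this section and the next are computed for smooth $x$. They extend to $x\in X^m$ by density and Lemma \ref{product}.

\begin{Lemma}\label{geometry}
Let a dot denote the first variation when $\RR$ moves with velocity $\vv$. Then
\begin{gather}
\dot g=2S,\qquad \dot\rho=\sigma\rho,\qquad \dot\nn=-\theta^i\p_i\RR,\qquad \dot W=2\dv S+Dg*S,\label{var}\\
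2\dot H=\nn\cdot\Delta\vv-2\langle S,b\rangle=\Delta w+2u\cdot\na H+|b|^2w.\label{varH}
\end{gather}
Moreover, $\dv\dv\Omega=0$ and
\begin{equation}\label{visc}
2\dv S-d\sigma=\Delta\vv\cdot d\RR+2H\theta=\dv\Omega+d\sigma+2\tau .
\end{equation}
\end{Lemma}

\begin{pf}
The first three formulas follow by differentiating $g_{ij}$, $\det g$, and the relations $\nn\cdot\p_i\RR=0$, $|\nn|=1$. For the fourth, note that $\dot W_k=2g^{ij}D_iS_{jk}-2S^{ij}D_ig_{jk}$ and $DS-\na S=Dg*S$.

Next, $\dot b_{ij}=\nn\cdot\na_i\p_j\vv$, which gives the first equality in \eqref{varH}. The second follows from
\[
\nn\cdot\Delta\vv-\langle S,b\rangle=\dv\theta=\Delta w+2u\cdot\na H+\langle S,b\rangle+|b|^2w,
\]
where we used \eqref{split} and the Codazzi equation $\dv b=2\,dH$.

Finally, the symmetry of $\na_i\p_j\vv$ yields
\[
\na^i(\p_i\vv\cdot\p_j\RR)=\Delta\vv\cdot\p_j\RR+b^i_j\theta_i,\qquad \na^i(\p_j\vv\cdot\p_i\RR)=\p_j\sigma+\tau_j .
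\]
The sum of the left-hand sides is $2\dv S$ and their difference is $\dv\Omega$, so \eqref{visc} follows. Since $\Omega$ is antisymmetric, $\int\Omega^{ij}\na_i\p_jf\,d\mu=0$ for every $f$. This means that $\dv\dv\Omega=0$.
\end{pf}

\section{Reformulation of the system}

From now on $x$ ranges over a small ball about $x_0$ in $X^m$, which we shrink finitely many times. Constants may depend on $x_0$, $m$ and $\ep$, and they are uniform on this ball.

The following notation takes care of the nonlinear estimates. For an integer $j\le1$, we write $f\in\cO_j$ if $f=f(x)$ is a tensor field of class $H^{m-j}$ and
\[
\|f(x)-f(y)\|_{k-j}\le C\|x-y\|_{X^k}\qquad\text{for } k=m\text{ and }k=m-2 .
\]
Clearly $\cO_{j-1}\subset\cO_j$ and $D\cO_{j-1}\subset\cO_j$. Since $m-j\ge2$ and $0\le k-j\le m-j$, Lemma \ref{product} and the mean value formula show that $\cO_j$ is closed under products and smooth functions. Thus
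\[
\RR\in\cO_{-2},\qquad g,g^{-1},\rho,\nn\in\cO_{-1},\qquad b,H,K,\vv,\al,u,w\in\cO_0,\qquad S,\theta,\tau\in\cO_1 .
\]

\subsection{Elimination of the pressure}

Put $\phi=2\ep\langle S,b\rangle-\frac12\Delta H-H(H^2-K)$. We define a function $\Pi(x)$ and an acceleration $\acc(x)$ by
\begin{gather}
(-\Delta+4H^2)\Pi=2H\phi-2\ep\dv\tau-|\na\vv|^2+2|S|^2,\label{pressure}\\
\acc\cdot d\RR=\ep(2\dv S-d\sigma)-d\Pi,\qquad \acc\cdot\nn=\phi-2H\Pi.\label{acc}
\end{gather}
We have $H\not\equiv0$, because $\Delta\RR=2H\nn$ and $\RR$ is not constant. Hence \eqref{pressure} is uniquely solvable by Lemma \ref{elliptic}. When $\sigma=0$, the field $\acc$ is the right-hand side of the momentum equation with pressure $\Pi(x)$. Set $V(x)=(\vv,\acc(x))$ and write $\dot f=f'(x)V(x)$. This agrees with the notation of Lemma \ref{geometry}.

\begin{Lemma}\label{lem:pressure}
We have $\Pi\in\cO_0$ and
\begin{equation}\label{sigmadot}
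\dot\sigma=\ep\Delta\sigma .
\end{equation}
A curve $x\in C([0,T];X^m)$ near $x_0$ solves \eqref{model} if and only if $\p_tx=V(x)$ and $\sigma=0$. In that case its pressure is $\Pi(x)$, and $x\in C^1([0,T];X^{m-2})$.
\end{Lemma}

\begin{pf}
Multiply \eqref{pressure} by $\rho$ and use $H\Delta H=\dv(H\,dH)-|dH|^2$. The equation becomes
\[
L_x\Pi:=-D_i(\rho g^{ij}\p_j\Pi)+4\rho H^2\Pi=D_if^i+f^0,\qquad f^i,f^0\in\cO_1 .
\]
By Lemma \ref{elliptic}, $\Pi$ is bounded in $H^m$. For $k=m,m-2$, the difference of the right-hand sides at $x$ and $y$ is bounded in $H^{k-2}$ by $C\|x-y\|_{X^k}$. So is $(L_x-L_y)\Pi(y)$, because $D\Pi(y)\in H^{m-1}$ is a multiplier of $H^{k-1}$. Applying Lemma \ref{elliptic} to $\Pi(x)-\Pi(y)$, we get $\Pi\in\cO_0$. In particular, $V$ is continuous from $X^m$ to $X^{m-2}$.

Differentiate $\sigma=g^{ij}\p_i\vv\cdot\p_j\RR$, and use \eqref{acc} and the last expression in \eqref{visc}:
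\begin{align*}
\dot\sigma&=\dv(\acc\cdot d\RR)-2H\,\acc\cdot\nn+|\na\vv|^2-2|S|^2\\
&=\ep\Delta\sigma+2\ep\dv\tau+(-\Delta+4H^2)\Pi-2H\phi+|\na\vv|^2-2|S|^2=\ep\Delta\sigma .
\end{align*}
If $x$ solves \eqref{model} with pressure $\Pi(x)+p$, then $\sigma=0$, and the same computation gives $0=\p_t\sigma=(-\Delta+4H^2)p$ in $L^1(0,T;H^{-1})$. Thus $p=0$ and $\p_tx=V(x)$. The converse is immediate.
\end{pf}

\subsection{New unknowns}

Let $\PP=I-d\Delta_0^{-1}\dv_0$ be the Helmholtz projection on one-forms for the initial metric $g_0$. It does not depend on $x$, it annihilates exact forms, and it fixes the forms with $\dv_0=0$. By Lemma \ref{elliptic} it is bounded on $H^k$ for $0\le k\le m$. Given $\lambda>0$ and $\nu:M\to\mathbb R^3$, we define
\begin{gather*}
\Psi(\RR)=\PP W+d\log\rho-\lambda\,\RR\cdot d\RR_0,\qquad q(\RR)=H-\tfrac\lambda2\,\RR\cdot\nu,\\
\Theta(x)=U=(\al,\psi,Z),\qquad \psi=w+\ii q,\qquad Z=\ep\Psi-\PP\al .
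\end{gather*}
Thus $U$ consists of two real one-forms and a complex function. Let $U_0=\Theta(x_0)$.

\begin{Proposition}\label{chart}
One can choose $\lambda$ and a smooth $\nu$ so that the following hold near $x_0$, for $0\le k\le m$.
\begin{enumerate}
\item[\rm(i)] $\Theta'(x):X^k\to H^k$ is an isomorphism with uniformly bounded inverse.
\item[\rm(ii)] $\|x-y\|_{X^k}\le C\|\Theta(x)-\Theta(y)\|_k$, and the image of $\Theta$ contains a ball $\cB=\{\|U-U_0\|_m\le r\}$ with $r>0$.
\item[\rm(iii)] A curve $x\in C_tX^m$ belongs to $C^1_tX^{m-2}$ if and only if $U=\Theta(x)$ belongs to $C^1_tH^{m-2}$. In that case $\p_tU=\Theta'(x)\p_tx$.
\end{enumerate}
\end{Proposition}

\begin{pf}
The map $\Theta:X^m\to H^m$ is smooth. Its derivative is made of $\PP$ and of differential operators with $H^m$ coefficients, of order at most two in the variation of $\RR$ and of order zero in that of $\vv$. By Lemma \ref{product}, the operator $\Theta'(x):X^k\to H^k$ is bounded and norm-continuous in $x\in X^m$.

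We claim that $\Theta'(x_0)$ is invertible. The pairs $(\al,Z)$ and $(\al,\Psi)$ determine each other linearly, and for a given $\RR$ the pair $(\al,w)$ consists of the components of $\vv$. So it suffices to invert $(\Psi,2q)'(\RR_0):H^{k+2}\to H^k$. By \eqref{var},
\begin{equation}\label{Psidot}
\dot\Psi=\PP(2\dv S)+d\sigma+\PP(Dg*S)-\lambda\,\vv\cdot d\RR_0 .
\end{equation}
At $\RR=\RR_0$, the identity \eqref{visc} and $\dv\dv\Omega=0$ give
\[
\PP(2\dv S)+d\sigma=\dv\Omega+2\PP\tau+d\sigma=\Delta_0\vv\cdot d\RR_0+2H\theta-2(I-\PP)\tau .
\]
Take first $\nu=\nn_0$. In view of \eqref{varH}, the quantities $\dot\Psi$ and $2\dot q$ are then the tangential and normal components of
\[
(\Delta_0-\lambda+B)\vv,
\]
where $B$ is independent of $\lambda$ and bounded from $H^{k+1}$ to $H^k$ for $0\le k\le m$. This operator is a compact perturbation of the isomorphism $\Delta_0-\lambda:H^{k+2}\to H^k$. An element of its kernel satisfies $\|d\vv\|_0^2+\lambda\|\vv\|_0^2\le C\|\vv\|_1\|\vv\|_0$, so it vanishes if $\lambda$ is large. Fix such a $\lambda$. The operator is then invertible, and $(\Psi,2q)'(\RR_0)$ remains invertible when $\nn_0$ is replaced by a smooth $\nu$ close enough to it in $H^m$. The claim is proved.

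Now write
\[
\Theta(x)-\Theta(y)=\Big(\int_0^1\Theta'\big(y+h(x-y)\big)\,dh\Big)(x-y).
\]
On a small ball the operator in parentheses is close to $\Theta'(x_0)$, and hence uniformly invertible from $X^k$ to $H^k$. This gives (i) and the inequality in (ii). Taking difference quotients in time gives (iii). The ball $\cB$ is provided by the inverse function theorem.
\end{pf}

\subsection{The reduced system}

We now regard $x$, and with it $g$ and $u$, as functions of $U\in\cB$. Define the linear operator
\[
\cA(U)(\tilde\al,\tilde\psi,\tilde Z)=\big(\ep g^{ij}D_iD_j\tilde\al,\ \cS\tilde\psi,\ 0\big),\qquad \cS f=\tfrac{\ii}2\Delta f-u\cdot\na\bar f .
\]
Let $\cN$ be the class of finite sums of terms $f$, $f*D\al$ and $\PP(f*D\al)$ with $f\in\cO_0$. Note that $\PP$ preserves $\cO_0$ and that $\cN\subset\cO_1$. By \eqref{split}, both $\langle S,b\rangle$ and $\PP(Dg*S)$ belong to $\cN$.

\begin{Proposition}\label{structure}
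There is $F=(F_1,F_2,F_3)$, with $F_1\in\cO_1$ and $F_2,F_3\in\cN$, such that
\begin{equation}\label{push}
\Theta'(x)V(x)=\cA(U)U+F(U)+(0,0,\ep\,d\sigma).
\end{equation}
\end{Proposition}

\begin{pf}
By \eqref{acc},
\begin{equation}\label{aldot}
\dot\al=\ep(2\dv S-d\sigma)+d\big(\tfrac12|\vv|^2-\Pi\big).
\end{equation}
By \eqref{visc} and Lemma \ref{lem:pressure}, this equals $\ep\Delta\vv\cdot d\RR$ modulo $\cO_1$. Since $D\vv$ and $D^3\RR$ lie in $\cO_1$, it also equals $\ep g^{ij}D_iD_j\al$ modulo $\cO_1$.

Next, \eqref{split}--\eqref{varH} and \eqref{acc} give
\begin{align*}
\dot w&=-\tfrac12\Delta H-u\cdot\na w+2\ep\langle S,b\rangle-H(H^2-K)-2H\Pi-b(u,u),\\
\dot q&=\tfrac12\Delta w+u\cdot\na H+\tfrac12|b|^2w-\tfrac\lambda2\,\vv\cdot\nu .
\end{align*}
As $\nu$ is smooth, $H-q\in\cO_{-2}$. Hence $\Delta H$ and $\na H$ can be replaced by $\Delta q$ and $\na q$ modulo $\cO_0$, and we obtain $\dot\psi-\cS\psi\in\cN$.

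Finally, \eqref{aldot} gives $\PP\dot\al=\ep\PP(2\dv S)$. This cancels the leading term of $\ep\dot\Psi$ in \eqref{Psidot}, and leaves
\[
\dot Z=\ep\,d\sigma+\ep\PP(Dg*S)-\ep\lambda\,\vv\cdot d\RR_0 .
\]
The last two terms belong to $\cN$.
\end{pf}

We drop the term $d\sigma$, which vanishes on solutions of \eqref{model}, and study
\begin{equation}\label{reduced}
\p_tU=\cA(U)U+F(U),\qquad U(0)=U_0 .
\end{equation}

\section{The linearized system}

For $U=(\al,\psi,Z)$ and $G=(G_1,G_2,G_3)$ on $[0,T]$, set
\[
\|U\|_{Y^k}=\|U\|_{L^\infty_tH^k}+\|\al\|_{L^2_tH^{k+1}},\qquad
\|G\|_{N^k}=\|G_1\|_{L^2_tH^{k-1}}+\|(G_2,G_3)\|_{L^1_tH^k}.
\]

\begin{Theorem}\label{linear}
Let the radius $r$ of $\cB$ be small enough, and let $T\le1$. Suppose that $\hat U:[0,T]\to\cB$ is Lipschitz in $H^{m-2}$ with constant $C_1$, and consider
\begin{equation}\label{lin}
\p_tU=\cA(\hat U)U+G .
\end{equation}
For $U(0)\in H^m$ and $G\in N^m$, there is a solution $U\in C([0,T];H^m)$ which satisfies
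\begin{equation}\label{linest}
\|U\|_{Y^k}\le C_0\big(\|U(0)\|_k+\|G\|_{N^k}\big)
\end{equation}
with $k=m$. For $G\in N^{m-2}$, every solution in $L^\infty_tH^m$ satisfies \eqref{linest} with $k=m-2$; in particular, such solutions are unique. The constant $C_0$ may depend on $C_1$, but not on $\hat U$ or $T$.
\end{Theorem}

\begin{pf}
By Proposition \ref{chart}(ii), the coefficients $(g,u)$ stay close to their values at $x_0$ in $H^{m+1}\times H^m$, and $g$ is Lipschitz in time with values in $H^{m-1}$. They are weakly continuous, hence measurable, in $H^{m+1}\times H^m$. The three equations in \eqref{lin} are uncoupled, and the third one is solved by integration. Let $k\in\{m-2,m\}$.

\medskip
{\bf Step 1. The heat equation.}
Since $Dg^{-1}$ is bounded in $H^m$, Lemma \ref{product} gives $\|[D^l,g^{ij}D_iD_j]\al\|_0\le C\|\al\|_{l+1}$ for $l\le m$. One integration by parts then yields
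\[
(g^{ij}D_iD_j\al,\al)_{H^k}\le-c\|\al\|_{k+1}^2+C\|\al\|_k^2 .
\]
Lions' theorem \cite[Chapter 3]{LM} applies to a bounded measurable family of forms satisfying such an inequality. For the triple $H^{k+1}\subset H^k\subset H^{k-1}$, it gives a unique solution $\al\in L^2_tH^{k+1}$, which lies in $C_tH^k$ and satisfies the required estimate.

\medskip
{\bf Step 2. The energy for the Schr\"odinger equation.}
With $\Lambda=1-\Delta$, put
\[
\cE_{2j}(g;f)=\int|\Lambda^jf|^2d\mu,\qquad \cE_{2j+1}(g;f)=\int\big(|\Lambda^jf|^2+|\na\Lambda^jf|^2\big)d\mu .
\]
Let $\langle\cdot,\cdot\rangle_k$ be the real inner product associated with $\cE_k$. By Lemma \ref{elliptic}, $\cE_k(g;f)$ is uniformly equivalent to $\|f\|_k^2$.

The formula $\Delta f=\rho^{-1}D_i(\rho g^{ij}\p_jf)$ shows that, for $2\le l\le m$, the operator $\Delta:H^l\to H^{l-2}$ depends smoothly on $g\in H^{m-1}$. So does $\cE_k$, as a bounded quadratic form on $H^k$. Therefore, for $g$ near $g_0$,
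\begin{equation}\label{dE}
\big|\p_g\cE_k(g;f)[h]\big|\le C\|h\|_{m-1}\|f\|_k^2 .
\end{equation}
This bound also controls the transport term. Indeed, $\cE_k(\varphi^*g;f\circ\varphi)=\cE_k(g;f)$ for every diffeomorphism $\varphi$. Differentiating along the flow of $u$, we find
\[
2\langle u\cdot\na f,f\rangle_k=-\p_g\cE_k(g;f)[\mathrm{Lie}_ug],\qquad \|\mathrm{Lie}_ug\|_{m-1}\le C .
\]
The identity holds first for smooth $(g,u,f)$, and then on $H^{m+1}\times H^m\times H^{k+1}$ by density. Apply it to the real and imaginary parts of $\psi$. Since $\langle\ii\Delta\psi,\psi\rangle_k=0$, we obtain
\begin{equation}\label{skew}
|\langle\cS\psi,\psi\rangle_k|\le C\|\psi\|_k^2,\qquad \psi\in H^{k+2}.
\end{equation}

Let $e_k(t)=\cE_k(g(t);\psi(t))^{1/2}$. If $\psi\in L^\infty_tH^m$ solves $\p_t\psi=\cS\psi+G_2$, then \eqref{skew}, \eqref{dE} with $h=\p_tg$, and Gronwall's inequality give, for $k=m-2$,
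\begin{equation}\label{energy}
e_k(t)\le \exp(C|t-t_0|)\Big(e_k(t_0)+C\Big|\int_{t_0}^t\|G_2\|_k\,dt'\Big|\Big),\qquad t,t_0\in[0,T].
\end{equation}
This proves the lower-order estimate and uniqueness.

\medskip
{\bf Step 3. Existence and continuity.}
For $\kappa>0$ let $J=(1-\kappa\Delta_{g(t)})^{-1}$. It maps $H^m$ to $H^{m+2}$. Being a function of $\Delta$, it is a symmetric contraction for each $\cE_l$, $0\le l\le m$, and it tends strongly to $I$ as $\kappa\to0$. Given data in $H^m$ at any time $t_0$, we solve the linear ordinary differential equation
\[
\p_t\psi^\kappa=J\cS J\psi^\kappa+G_2\qquad\text{in }H^m\text{ on }[0,T].
\]
By \eqref{skew} applied to $J\psi^\kappa$, the solution satisfies \eqref{energy} with $k=m$, uniformly in $\kappa$. By the equation, the family $\psi^\kappa$ is equicontinuous in $H^{m-2}$. A subsequence therefore converges in $C_tH^{m-1}\subset C_tH^2$, and weakly in $H^m$ at each time. The limit $\psi$ solves $\p_t\psi=\cS\psi+G_2$, is weakly continuous in $H^m$, and satisfies \eqref{energy} with $k=m$ for this $t_0$.

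By uniqueness we may restart the construction at any time, so the inequality holds for every $t_0$. Together with \eqref{dE}, it gives
\[
\limsup_{t\to t_0}\cE_m(g(t_0);\psi(t))\le\cE_m(g(t_0);\psi(t_0)).
\]
With weak continuity, this implies $\psi\in C([0,T];H^m)$.
\end{pf}

\section{The nonlinear system}

\subsection{Estimates of the nonlinear terms}

We now fix the radius $r\le1$. By Propositions \ref{chart}(ii) and \ref{structure}, the map $F:\cB\to H^{m-1}$ is Lipschitz. Moreover, for $U,U'\in\cB$ and $\tilde U\in H^m$, with $\delta f=f(U)-f(U')$,
\begin{align}
\|F_1(U)\|_{m-1}+\|(F_2,F_3)(U)\|_m&\le C(1+\|\al\|_{m+1}),\qquad \|F_1(U)\|_{m-1}\le C,\label{n1}\\
\|\delta F_1\|_{m-3}&\le C\|\delta U\|_{m-2},\label{n2}\\
\|\delta(F_2,F_3)\|_{m-2}&\le C\big(\|\delta U\|_{m-2}+\|\delta\al\|_{m-1}\big),\label{n3}\\
\|(\delta\cA)\tilde U\|_{m-2}&\le C\|\delta U\|_{m-2}\|\tilde U\|_m .\label{n4}
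\end{align}
Indeed, \eqref{n1} and \eqref{n2} follow from the definitions of $\cO_1$ and $\cN$. For \eqref{n3}, apply the product rule $H^{m-1}\cdot H^{m-2}\subset H^{m-2}$ to $\delta f*D\al$ and $f*D\delta\al$. The same rule gives \eqref{n4}, since the second-order coefficients of $\cA$ lie in $\cO_{-1}$ and the first-order ones lie in $\cO_0$.

In particular, $(U,\tilde U)\mapsto\cA(U)\tilde U+F(U)$ is continuous and bounded from $\cB\times\cB$ to $H^{m-2}$. Let $C_1$ be a bound for it, and let $C_0$ be the corresponding constant in Theorem \ref{linear}.

\subsection{The iteration}

\begin{Proposition}\label{fixed}
For all sufficiently small $T>0$, the system \eqref{reduced} has a unique solution $U\in C([0,T];\cB)$. It satisfies $U\in C^1([0,T];H^{m-2})$ and $\al\in L^2(0,T;H^{m+1})$.
\end{Proposition}

\begin{pf}
Let $\cK$ be the set of maps $U:[0,T]\to\cB$ such that
\[
U(0)=U_0,\qquad \|\al\|_{L^2_tH^{m+1}}\le1,\qquad \|U(t)-U(t')\|_{m-2}\le C_1|t-t'| .
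\]
By weak lower semicontinuity of the norms, $\cK$ is complete for the metric of $Y^{m-2}$. For $U\in\cK$, let $\cT U=\tilde U$ be the solution of
\[
\p_t\tilde U=\cA(U)\tilde U+F(U),\qquad \tilde U(0)=U_0 .
\]

{\bf Step 1. Uniform bounds.}
Choose a smooth $U_*$, independent of time, with $(C_0+1)\|U_0-U_*\|_m\le r/2$. Then $\tilde U-U_*$ solves \eqref{lin} with $G=F(U)+\cA(U)U_*$. The coefficients of $\cA(U)$ are bounded in $H^m$, so \eqref{n1} gives $\|G\|_{N^m}\le C_*\sqrt T$, where $C_*$ denotes constants depending on $U_*$. By \eqref{linest},
\[
\|\tilde U-U_0\|_{L^\infty_tH^m}+\|\tilde\al\|_{L^2_tH^{m+1}}\le r/2+C_*\sqrt T\le r
\]
for small $T$. Then $\|\p_t\tilde U\|_{m-2}\le C_1$ by the choice of $C_1$. Hence $\cT$ maps $\cK$ into $\cK\cap C_tH^m$.

To see that $\cK$ is not empty, note that we may have taken $C_1$ to bound $\cA(U_0)\tilde U$ on $\cB$ as well. The same estimate then shows that the solution of $\p_t\tilde U=\cA(U_0)\tilde U$, $\tilde U(0)=U_0$, belongs to $\cK$.

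\medskip
{\bf Step 2. Contraction.}
The difference $\cT U-\cT U'$ solves \eqref{lin} with $\hat U=U$, zero initial data, and $G=\delta F+(\delta\cA)\cT U'$. By \eqref{linest} and \eqref{n2}--\eqref{n4},
\[
\|\cT U-\cT U'\|_{Y^{m-2}}\le C\sqrt T\,\|U-U'\|_{Y^{m-2}} .
\]
So $\cT$ has a fixed point when $T$ is small. It lies in $C_tH^m$, and hence in $C^1_tH^{m-2}$ by the equation.

Any solution in $C([0,T];\cB)$ is Lipschitz in $H^{m-2}$ with constant $C_1$. The last estimate does not use the bound in $L^2_tH^{m+1}$, so it applies to any two such solutions and shows that they coincide.
\end{pf}

\subsection{Consistency and proof of the main result}

\begin{pf}[Proof of Theorem \ref{main}]
{\bf Step 1. Existence.}
Let $U$ be given by Proposition \ref{fixed}, and put $x=\Theta^{-1}(U)$. By Proposition \ref{chart}, $x\in C_tX^m\cap C^1_tX^{m-2}$ and $x(0)=x_0$. In particular, $\sigma\in C_tH^2\cap C^1_tL^2$. By \eqref{push} and \eqref{reduced}, the error $y=\p_tx-V(x)$ satisfies
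\[
\Theta'(x)y=-(0,0,\ep\,d\sigma).
\]
Thus $\|y\|_{X^0}\le C\|d\sigma\|_0$, and the variations of $\al$ and $w$ in the direction $y$ vanish. In the formula $\sigma=\dv\al-2Hw$, the variation along $y$ therefore falls only on $g^{-1}$, the Christoffel symbols and $H$. These involve at most two derivatives of $\RR$, while $\al$, $D\al$ and $w$ are bounded. Hence $\|\sigma'(x)y\|_0\le C\|y\|_{X^0}$, and \eqref{sigmadot} gives
\[
\|\p_t\sigma-\ep\Delta\sigma\|_0=\|\sigma'(x)y\|_0\le C\|d\sigma\|_0 .
\]
Testing with $\sigma$, we obtain
\[
\frac d{dt}\|\sigma\|_0^2\le-c\|d\sigma\|_0^2+C\|d\sigma\|_0\|\sigma\|_0\le C\|\sigma\|_0^2 .
\]
Since $\sigma(0)=0$, it follows that $\sigma=0$, and then $y=0$. By Lemma \ref{lem:pressure}, $x$ solves \eqref{model} with pressure $\Pi(x)\in C_tH^m$. The tangential velocity $g^{ij}\al_i\p_j\RR$ lies in $L^2_tH^{m+1}$ because $\al$ does.

\medskip
{\bf Step 2. Uniqueness.}
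Let $x\in C_tX^m$ be any solution of \eqref{model} with $x(0)=x_0$. For a short time $x$ stays near $x_0$ and $\Theta(x)$ stays in $\cB$. By Lemma \ref{lem:pressure}, Proposition \ref{chart}(iii) and \eqref{push}, the curve $\Theta(x)$ solves \eqref{reduced}. Proposition \ref{fixed} then shows that any two solutions agree for a short time. The same argument can be restarted at the last time up to which they agree, so they agree on their whole common interval.
\end{pf}

\section{Appendix}

We first recall the standard product and composition rules in dimension two; see \cite[Chapter 13]{Taylor}. Negative indices follow by duality.

\begin{Lemma}\label{product}
Let $a\ge2$ and $|l|\le a$ be integers. Then $\|fh\|_l\le C\|f\|_a\|h\|_l$. Composition with a smooth fibre-preserving map defined on an open set is a smooth map into $H^a$, on the set of $H^a$ sections with values in that open set.
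\end{Lemma}

\begin{Lemma}\label{elliptic}
Let $m\ge3$, let $g\in H^{m+1}$ be a metric, and let $c\in H^m$ satisfy $c\ge0$ and $c\not\equiv0$. Then $-\Delta_g+c:H^{l+2}\to H^l$ is an isomorphism for $-1\le l\le m$, and its inverse is bounded locally uniformly in $(g,c)$. For $c=0$, it is an isomorphism between the subspaces with zero mean for $d\mu$.
\end{Lemma}

\begin{pf}
The case $l=-1$ follows from the Lax-Milgram lemma and Poincar\'e's inequality. The case $l=0$ is the classical $H^2$ regularity theorem for $C^1$ coefficients. Let $1\le l\le m$, and assume the result for $l-1$. If $(-\Delta_g+c)f\in H^l$, then $f\in H^{l+1}$ and $\Delta_gf\in H^l$. For a smooth vector field $\xi$, the commutator $[\Delta_g,\xi]$ has order two and coefficients in $H^{m-1}$. Thus $\Delta_g(\xi f)\in H^{l-1}$, so that $\xi f\in H^{l+1}$. Hence $f\in H^{l+2}$. The bound on the inverse is locally uniform because the operator depends continuously on $(g,c)$.
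\end{pf}

\end{document}
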